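\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[lem]{Observation}

\def\bbR{\mathbb{R}}
\def\mcM{\mathcal{M}}
\def\mcU{\mathcal{U}}
\def\Oh{\mathcal{O}}
\def\eps{\varepsilon}
\DeclareMathOperator{\size}{\mathsf{size}}

\title{Quantifier Elimination over Random Hyperplanes:\\
A Doubly Exponential Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the doubly exponential cost of real quantifier elimination
is not confined to specially chosen coefficients. With probability
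exponentially close to one, $\Oh(n)$ independent Gaussian affine
polynomials in $n$ variables support a quantified formula of linear size
that defines a subset of the line with $2^{2^{\lfloor (n-1)/2\rfloor}}$
isolated points. A variant in which the formula is fixed before the
coefficients are drawn shows that no quantifier elimination algorithm runs
in weak exponential time, or in singly exponential expected time.

The classical lower bounds use sparse systems, which form a set of measure
zero. Ours holds for most dense systems.
\end{abstract}

\begin{quote}
{\bf AMS classification numbers:} 03C10, 14P10, 68Q17, 68Q87
\end{quote}

\section{Introduction}

A \emph{first-order formula over the reals} is obtained from polynomial
equations and inequalities by applying Boolean connectives and the
quantifiers $\exists$ and $\forall$. Tarski~\cite{Tarski} proved that the
set defined by such a formula can also be described without quantifiers.
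Finding this description, the problem of \emph{quantifier elimination}, is
one of the basic tasks of computational real algebraic geometry.

Its worst-case complexity has long been understood. The algorithm of
Collins~\cite{Collins} is doubly exponential in the number $n$ of
variables. Later algorithms~\cite{Renegar,BPR} are singly exponential when
the number of quantifier alternations is bounded. In 1988, Davenport and
Heintz~\cite{DH} and Weispfenning~\cite{Weis} showed that the double
exponential cannot be removed in general. They wrote down short formulas
that define doubly exponentially many points of the line. Weispfenning's
formulas, like the later ones of Brown and Davenport~\cite{BD}, use only
polynomials of degree one.

These examples are highly special, and a worst-case bound says nothing
about how often the worst case occurs. Amelunxen and Lotz~\cite{AL}
proposed \emph{weak} complexity as a way to ask this. One draws the
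coefficients at random and disregards a set of inputs of exponentially
small probability. For formulas without quantifiers this point of view has
been fruitful. The homology of the set they define can be computed in weak
singly exponential time~\cite{BCL,BCT2}, through a condition number that
depends on the polynomials and not on the way they are combined. For
formulas with quantifiers, allowing a numerical tolerance is known to make
the decision of bounded sentences much cheaper~\cite{GAC}. One may
therefore hope that the doubly exponential instances are rare, and that
quantifiers can be eliminated in weak singly exponential time. (To our
recollection, J.~H.~Davenport has raised this question in lectures.)

We prove that they are not rare, already in degree one.
\medskip

\noindent{\bf The main result.}\quad
Let $p=(p_1,\ldots,p_q)$ be a tuple of polynomials of degree at most one in
$X_1,\ldots,X_n$. We call $p$ \emph{Gaussian} when its $q(n+1)$
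coefficients are independent standard normal variables. Only signs will
matter, so we could equally draw $p$ uniformly from the unit sphere.

A \emph{Boolean formula} $\Phi$ over $p$ is built with $\wedge$, $\vee$ and
$\neg$ from the atoms $p_i<0$, $p_i=0$ and $p_i>0$. We write $\size(\Phi)$
for the number of occurrences of atoms. The \emph{size of the input} is
$q(n+1)+\size(\Phi)$. For $k\ge 1$ and $n\ge 2k+1$ we put
\[
 W_k(p,\Phi):=\big\{x_1\in\bbR \;\big|\;
 \exists x_2\,\forall x_3\cdots\exists x_{2k}\,\forall x_{2k+1}\;
 \exists x_{2k+2}\cdots\exists x_n\ \Phi(x_1,\ldots,x_n)\big\}.
\]
All quantifiers range over $\bbR$. The final existential block is empty
when $n=2k+1$.

\begin{theo}\label{thm:main}
There is an absolute constant $C$ with the following property. Let
$k\ge1$, $n\ge 2k+1$ and $q\ge n+Ck$, and let $p$ be Gaussian.
\begin{description}
\item[(i)] With probability at least $1-e^{-(q-n)/C}$ there is a Boolean
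formula $\Phi$ over $p$, with $\size(\Phi)\le 8n$, such that $W_k(p,\Phi)$
has at least $2^{2^k}$ isolated points.
\item[(ii)] There is a Boolean formula $\Phi$ that does not depend on $p$,
with $\size(\Phi)\le 8n$, such that $W_k(p,\Phi)$ has at least $2^{2^k}$
isolated points with probability at least $e^{-Ck}$.
\end{description}
\end{theo}

As usual, we require a quantifier elimination algorithm to return its
polynomials as dense lists of coefficients.

\begin{cor}\label{cor:main}
Fix a quantifier elimination algorithm and constants $a,b>0$. There are
quantified formulas, of arbitrarily large input size $s$, for which the
cost of the algorithm on a Gaussian tuple exceeds $2^{s^a}$ with
probability greater than $2^{-s^b}$, and also in expectation.
\end{cor}

\begin{obs}
The following remarks delimit Theorem~\ref{thm:main}.
\begin{description}
\item[(i)] Taking $k=\lfloor (n-1)/2\rfloor$ and $q=\Oh(n)$ gives
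$2^{2^{\Omega(n)}}$ points, and this is the right order. Indeed, as
in~\cite{FR}, eliminating one variable replaces $q$ affine polynomials by
at most $q^2$, namely those not involving it and the differences of the
roots of the others. So $W_k(p,\Phi)$ never has more than $q^{2^{n-1}}+1$
connected components.
\item[(ii)] Some excess of $q$ over $n$ is necessary. If $q<n$, almost
surely all the $p_i$ are invariant under a line of translations that moves
$x_1$, and $W_k(p,\Phi)$ is $\varnothing$ or $\bbR$. If $q=n$, their signs
are invariant under positive dilations about their common zero, and
$W_k(p,\Phi)$ has at most two components.
\item[(iii)] The event in part~(i) has probability close to one. Hence no
condition number of $p$ can isolate these instances as exceptional. Any
simplicial complex with the homology of the set in part~(i) has at least
$2^{2^k}$ vertices. On the other hand, the number $2^{2^k}$ has only
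$2^k+1$ binary digits, and we claim no lower bound for merely computing
Betti numbers.
\end{description}
\end{obs}
\medskip

\noindent{\bf Earlier work and new ideas.}\quad
The engine of our construction is classical. A universal quantifier lets
one copy of a subformula do the work of two. This device appears in the
work of Fischer and Rabin~\cite{FiRa} and Heintz~\cite{Heintz}, and it
underlies~\cite{DH,Weis,BD}. It needs atoms such as $y=u$, which tie a
variable to an earlier one and involve no later variable.

A random polynomial involves every variable. If we view the formula as a
game, the player who moves last can make any chosen equation true or false.
For this reason the classical examples need not survive even an arbitrarily
small dense perturbation, and a continuity argument is not available. We
overcome two separate difficulties.

The first is the dependence of an atom on \emph{later} variables. We remove
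it exactly. Making a player lose after an illegal move is a familiar device
in complexity theory. What has to be added is a way of recognizing the
offender from the signs of dense polynomials at the final point. We choose
coordinates in which the last nonzero move can be read off exactly, and in
which two signs expose a move that comes right after a zero.

The second is the dependence on \emph{earlier} variables. A Gaussian
polynomial is very unlikely to have small coefficients on all of them. We
let the size of the moves grow geometrically, so that only the last four
coefficients matter. A random polynomial is then suitable for any given
role with probability bounded below by an absolute constant.
\medskip

\noindent{\bf Open questions.}\quad
Our theorem concerns degree one, which is enough for
Corollary~\ref{cor:main}. We do not prove its analogue for random
polynomials that all have a given degree $D\ge2$, nor for integer
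coefficients with few bits. We also do not know whether a single formula,
fixed in advance, can achieve the probability in part~(i).

{\small\tableofcontents}

\section{Overview of the Construction}

Here we state the three results from which Theorem~\ref{thm:main} is
assembled. Throughout, $m:=2k+1$, and $H$ is a real vector space with
linear coordinates $x_0,\ldots,x_m$. The coordinate $x_0$ homogenizes the
problem. A \emph{form} is a linear function on $H$.

\subsection{Triangular coordinates}\label{sec:tri}

A basis $w_0,\ldots,w_m$ of $H$ is \emph{triangular} if
\[
 x_i(w_j)=0\ \text{ for } i<j,\qquad x_j(w_j)\ne0\ \text{ for all } j,
 \qquad x_0(w_0)>0.
\]
We denote the coordinates in this basis by $y_0,\ldots,y_m$. Then $x_j$ is
a nonzero multiple of $y_j$ plus a combination of $y_0,\ldots,y_{j-1}$. Two
facts follow. First, on the hyperplane $x_0=1$ the coordinate $y_0$ is a
positive constant, and $y_1/y_0$ is a nonconstant affine function of $x_1$.
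Second, once the earlier coordinates are fixed, choosing $x_j$ is the same
as choosing $y_j$. We may therefore replace the prefix
$\exists x_2\,\forall x_3\cdots\forall x_m$ by
$\exists y_2\,\forall y_3\cdots\forall y_m$.

\subsection{Games and formulas}

Fix a triangular basis and Boolean formulas $\Lambda_2,\ldots,\Lambda_m$
whose atoms are sign conditions on forms. These define a game. From an
initial position $(y_0,y_1)$, the numbers $y_2,\ldots,y_m$ are chosen in
this order. Eve owns the even indices and Adam the odd ones. The move $y_j$
is \emph{legal} if $\Lambda_j$ holds at the point
\[
 (y_0,\ldots,y_j,0,\ldots,0).
\]
A player who has no legal move loses. If all the moves are made, Adam, who
made the last one, wins. A \emph{play} is an initial position followed by a
possibly empty sequence of legal moves. By backward induction, one of the
players has a winning strategy.

In this game legality ignores the later variables, whereas a quantified
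formula evaluates all its atoms at the final point. The next notion bridges
the gap.

\begin{defi}
Forms $g_2,\ldots,g_m$ are \emph{markers} for the basis $w$ if, for all $l$,
\[
 g_l(w_i)=0\ \text{ for } i<l,\qquad g_l(w_l)>0,\qquad
 -\tfrac1{10}\,g_l(w_l)<g_l(w_{l+1})<0\ \text{ if } l<m.
\]
\end{defi}

No condition is imposed on $g_l(w_i)$ for $i>l+1$. Given markers, we set
\[
 \Theta_2:=\Lambda_2,\qquad
 \Theta_l:=\Lambda_l\wedge(g_l>0)\wedge(g_{l-1}>0)\quad(3\le l\le m).
\]
Let $\Theta'_l$ be $\Theta_l$ for even $l$ and $\neg\Theta_l$ for odd $l$.
Let $\Psi_1$ be a contradiction, and define
\begin{equation}\label{eq:Psi}
 \Psi_l:=\big((g_l=0)\wedge\Psi_{l-1}\big)\vee
         \big((g_l\neq0)\wedge\Theta'_l\big)\qquad(2\le l\le m).
\end{equation}

\begin{prop}[Simulation]\label{prop:sim}
Fix $(y_0,y_1)$. Assume that in every play from this position each move
satisfies $0<y_j<10\,y_{j-1}$. Then Eve wins the game if and only if
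\[
 \exists y_2\,\forall y_3\cdots\exists y_{m-1}\,\forall y_m\ \Psi_m(y).
\]
\end{prop}

The proof is in Section~\ref{sec:games}.

\subsection{The doubling game}

Put $K:=100$, $\eps:=10^{-3}$ and $I:=(1/10,\,7)$. For a form
$h=\sum_{i\le j}h_iy_i$ we use the weighted norm
\[
 \|h\|_j:=\sum_{i\le j}K^{j-i}|h_i| .
\]
If $h$ does not involve $y_j$, then $\|h\|_{j-1}=\|h\|_j/K$.

We attach \emph{model forms} to each \emph{level} $j\in\{2,\ldots,m\}$.
With $b\in\{1,2\}$, they are
\begin{align*}
 \bar\alpha_{j,b}&:=\tfrac14\,y_{j+b-3}, \qquad
 \bar\beta_{j,b}:=\tfrac9{10}\,y_{j+b-3} &&\text{for even } j,\\
 \bar\lambda_{j,b}&:=2(y_{j+b-4}-y_{j-1}) &&\text{for odd } j,\\
 \bar\nu_1&:=y_{m-1},\qquad \bar\nu_2:=\tfrac32\,y_{m-1}
 &&\text{in addition, for } j=m.
\end{align*}
There are $6k+2$ of them. An \emph{admissible system} assigns to each model
form $\bar h$ of level $j$ a form $h$ in $y_0,\ldots,y_{j-1}$ with
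$\|h-\bar h\|_{j-1}<\eps$. We name these forms by dropping the bar. The
admissible systems make up an open convex subset $\mcU$ of a
finite-dimensional vector space.

The \emph{doubling game} of an admissible system has the following legal
moves:
\begin{itemize}
\item for even $j$, the $y_j$ with $\alpha_{j,b}<y_j<\beta_{j,b}$ for both
$b=1$ and $b=2$;
\item for odd $j<m$, the $y_j\in\{\lambda_{j,1},\lambda_{j,2}\}$;
\item for $j=m$, the
$y_m\in\{\lambda_{m,1},\lambda_{m,2}\}\setminus\{\nu_1,\nu_2\}$.
\end{itemize}

\begin{theo}[Doubling Theorem]\label{thm:doubling}
Consider the doubling game of an admissible system, and initial positions
with $y_0>0$ and $y_1/y_0\in I$.
\begin{description}
\item[(a)] In every play, all the ratios $y_j/y_{j-1}$ lie in $I$.
\item[(b)] There is a finite set $A\subseteq I$ such that Eve wins if and
only if $y_1/y_0\in A$.
\item[(c)] There is a null set $Z\subseteq\mcU$ such that $|A|=2^{2^k}$ for
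all systems outside $Z$.
\end{description}
\end{theo}

Section~\ref{sec:counting} is devoted to this theorem.

\subsection{Selection from random forms}

Let $h$ be a form in $y_0,\ldots,y_{j-1}$. We say that a form $f$
\emph{realizes $h$ at level $j$} if $f(y_0,\ldots,y_j,0,\ldots,0)$ is a
positive multiple of $y_j-h$. The comparisons of $y_j$ with $h$ in the rules
above can then be written in $\Lambda_j$ as sign conditions on $f$.

\begin{prop}[Selection]\label{prop:select}
There is an absolute constant $\gamma>0$ with the following property. For
any inner product on $H$, there is a procedure that examines independent
standard Gaussian forms one at a time and stops once it has accepted $8k+3$
of them. Given the past, it accepts each examined form with probability at
least $\gamma$. Almost surely, when it stops, there is a triangular basis
for which:
\begin{description}
\item[(a)] the first $m-1$ accepted forms are, up to sign, markers
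$g_m,\ldots,g_2$;
\item[(b)] the last $6k+2$ accepted forms realize, in a fixed order, the
forms of an admissible system that lies outside $Z$.
\end{description}
\end{prop}

We prove this in Section~\ref{sec:random}, where we also deduce the main
result.

\section{Games}\label{sec:games}

We first interpret $\Psi_m$ as a referee. For a point $y$, let $l(y)$ be the
largest $l\ge2$ with $y_l\neq0$, and let $l(y):=1$ if there is none. Declare
Eve the winner at $y$ if $\Psi_m(y)$ holds, and Adam otherwise.

\begin{lem}\label{lem:referee}
Let $l=l(y)$. If $l=1$, Adam wins at $y$. If $l\ge2$, the owner of $l$ wins
at $y$ exactly when $\Theta_l(y)$ holds. Moreover, for $l\ge3$:
\begin{description}
\item[(a)] if $0<y_l<10\,y_{l-1}$, then $g_l(y)>0$ and $g_{l-1}(y)>0$;
\item[(b)] if $y_{l-1}=0$, then $\Theta_l(y)$ fails.
\end{description}
\end{lem}

\begin{proof}
We have $g_i(y)=0$ for all $i>l$. If $l\ge2$, we also have
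$g_l(y)=g_l(w_l)\,y_l\ne0$. The first two claims now follow
from~\eqref{eq:Psi}. For $l\ge3$,
\[
 g_{l-1}(y)=g_{l-1}(w_{l-1})\,y_{l-1}+g_{l-1}(w_l)\,y_l .
\]
Under the hypothesis of~(a) this exceeds
$g_{l-1}(w_{l-1})(y_{l-1}-y_l/10)>0$. Under the hypothesis of~(b),
$g_{l-1}(y)$ and $g_l(y)$ have opposite signs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sim}]
Let $P$ be the player who has a winning strategy in the game, and let $Q$ be
the opponent. It suffices to show that $P$ can force a win at the final
point $y$ when both players may choose arbitrary real numbers.

Player $P$ follows the winning strategy as long as all moves have been
legal. During this time the strategy always provides a legal move. From the
first illegal move of $Q$ onwards, $P$ plays only zeros.

We note the following fact. Suppose that $l=l(y)\ge2$ and that
$y_2,\ldots,y_l$ are all legal. Then $\Lambda_l(y)$ holds, because the later
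coordinates of $y$ vanish. By the hypothesis and
Lemma~\ref{lem:referee}(a), $\Theta_l(y)$ holds. So the owner of $l$ wins at
$y$.

If all the moves are legal, then $P$ is Adam and $l(y)=m$, and $P$ wins at
$y$ by this fact. Otherwise let $y_j$ be the first illegal move. It was made
by $Q$. Legal moves are nonzero, so $l:=l(y)\ge j-1$. There are three cases.

\emph{Case $l=j-1$.} If $j=2$, then $P$ is Adam, who wins because $l=1$. If
$j>2$, then $P$ owns $l$ and wins by the fact above.

\emph{Case $l=j$.} The formula $\Lambda_j$ fails at
$y=(y_0,\ldots,y_j,0,\ldots,0)$, so $Q$ loses.

\emph{Case $l>j$.} Since $P$ played zeros after time $j$, the index $l$
belongs to $Q$ and $y_{l-1}=0$. So $Q$ loses by Lemma~\ref{lem:referee}(b).
\end{proof}

The illegal moves may be arbitrarily large. This causes no trouble in the
last case, because $g_{l-1}$ and $g_l$ do not involve $y_0,\ldots,y_{l-2}$.

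\section{Counting}\label{sec:counting}

In this section we prove Theorem~\ref{thm:doubling}. We fix an admissible
system until \S\ref{sec:distinct}.

\subsection{The size of the moves}

Call $(y_0,\ldots,y_j)$ \emph{regular} if $y_0>0$ and all its consecutive
ratios lie in $I$. Then $0<y_i\le K^{j-i}y_j$ for $i\le j$. Consequently,
for every form $h$ in $y_0,\ldots,y_j$,
\begin{equation}\label{eq:eval}
 |h(y)|\le\|h\|_j\,y_j .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}(a)]
We argue by induction. Let $j$ be even, let $(y_0,\ldots,y_{j-1})$ be
regular, and let $y_j$ be legal. Take $b\in\{1,2\}$ and put $i:=j+b-3$.
By~\eqref{eq:eval}, the values of $\alpha_{j,b}$ and $\beta_{j,b}$ differ
from those of their models by at most $\eps y_{j-1}\le7\eps y_i$. Hence
\[
 0.24<y_j/y_i<0.91 .
\]
The case $b=2$ shows that $(y_0,\ldots,y_j)$ is regular.
By~\eqref{eq:eval} again, $\lambda_{j+1,b}(y)/y_j$ is within $\eps$ of
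$2(y_i/y_j-1)$. It therefore lies in $(0.19,\,6.4)\subseteq I$. So the
sequence stays regular after Adam's reply.
\end{proof}

\subsection{Eliminating two moves}

For odd $j$, let $\mcM_j$ be the set of forms $\mu$ in $y_0,\ldots,y_{j-1}$
such that
\[
 \big\|\mu-\tfrac54y_{j-1}\big\|_{j-1}\le\tfrac34 .
\]
By~\eqref{eq:eval}, we have $\mu(y)/y_{j-1}\in[1/2,2]$ whenever
$\mu\in\mcM_j$ and $(y_0,\ldots,y_{j-1})$ is regular. Note that
$\nu_1,\nu_2\in\mcM_m$.

\begin{lem}\label{lem:elim}
Let $j\le m-2$ be odd and let $\mu_1,\mu_2\in\mcM_{j+2}$. For every
$(y_0,\ldots,y_{j-1})$, the equations
\begin{equation}\label{eq:two}
 \lambda_{j+2,1}(y)=\mu_1(y),\qquad \lambda_{j+2,2}(y)=\mu_2(y)
\end{equation}
have a unique solution $(y_j,y_{j+1})$. Its first entry is given by a form
$\mu_1*\mu_2\in\mcM_j$. If $(y_0,\ldots,y_{j-1})$ is regular, then $y_{j+1}$
is a legal move from $(y_0,\ldots,y_j)$.
\end{lem}

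\begin{proof}
For $b=1,2$ write
\[
 \mu_b-(\lambda_{j+2,b}-\bar\lambda_{j+2,b})=\theta_b\,y_{j+1}+\tau_b,
\]
where $\tau_b$ is a form in $y_0,\ldots,y_j$. Then
$|\theta_b-5/4|+\|\tau_b\|_{j+1}<0.76$. In particular
\[
 0.49<\theta_b<2.01\qquad\text{and}\qquad\|\tau_b\|_j<0.0076 .
\]
The equations~\eqref{eq:two} read
\begin{equation}\label{eq:two'}
 2y_{j-1}=(2+\theta_1)\,y_{j+1}+\tau_1,\qquad
 2y_j=(2+\theta_2)\,y_{j+1}+\tau_2 .
\end{equation}
The first expresses $y_{j+1}$ in terms of $y_0,\ldots,y_j$. Substituting it
in the second gives
\[
 y_j=\rho\,y_{j-1}+\tau,\qquad
 \rho:=\frac{2+\theta_2}{2+\theta_1}\in[0.62,\,1.62],\qquad
 \tau:=\frac{\tau_2-\rho\tau_1}{2}.
\]
We have $\|\tau\|_j<0.01$. Write $\tau=t\,y_j+\tau'$, where $\tau'$ does not
involve $y_j$. Then $|t|<0.01$ and $\|\tau'\|_{j-1}<10^{-4}$. So there is a
unique solution, and it has
\[
 y_j=\frac{\rho}{1-t}\,y_{j-1}+\frac{\tau'}{1-t}=:(\mu_1*\mu_2)(y).
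\]
Here $\rho/(1-t)\in[0.61,\,1.64]$, and the second summand has
$\|\cdot\|_{j-1}$-norm below $0.001$. Thus $\mu_1*\mu_2\in\mcM_j$.

Now let $(y_0,\ldots,y_{j-1})$ be regular. Then $y_j/y_{j-1}\in[1/2,2]$, so
$(y_0,\ldots,y_j)$ is regular too. Take $b\in\{1,2\}$ and put $i:=j+b-2$. We
have $y_j\le2y_i$, so~\eqref{eq:eval} gives $|\tau_b(y)|\le0.02\,y_i$. The
$b$th equation in~\eqref{eq:two'} yields
\[
 0.49<\frac{1.98}{4.01}\le\frac{y_{j+1}}{y_i}\le\frac{2.02}{2.49}<0.82 .
\]
On the other hand, $\alpha_{j+1,b}(y)\le(1/4+2\eps)\,y_i$ and
$\beta_{j+1,b}(y)\ge(9/10-2\eps)\,y_i$. Hence $y_{j+1}$ is legal.
\end{proof}

\subsection{The winning positions}

For odd $j$ we define index sets $S_j$ and forms $\mu^j_s\in\mcM_j$,
$s\in S_j$, by downward recursion:
\[
 S_m:=\{1,2\},\quad \mu^m_s:=\nu_s;\qquad\quad
 S_j:=S_{j+2}\times S_{j+2},\quad
 \mu^j_{(s,s')}:=\mu^{j+2}_s*\mu^{j+2}_{s'} .
\]
Each of the $k$ steps squares the cardinality, so $|S_1|=2^{2^k}$. We write
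$M_j(y):=\{\mu^j_s(y)\mid s\in S_j\}$. This set depends only on
$y_0,\ldots,y_{j-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:doubling}(b)]
We prove two statements by downward induction on the odd index $j$.
\begin{description}
\item[$(\mathrm A_j)$] For $3\le j\le m$: after a play
$(y_0,\ldots,y_{j-1})$, Eve wins if and only if both $\lambda_{j,1}(y)$ and
$\lambda_{j,2}(y)$ lie in $M_j(y)$.
\item[$(\mathrm E_j)$] For $1\le j\le m-2$: after a play $(y_0,\ldots,y_j)$,
Eve wins if and only if $y_j\in M_j(y)$.
\end{description}
At the last level Eve wins exactly when Adam has no legal move. This is
$(\mathrm A_m)$.

Assume $(\mathrm A_{j+2})$. After a play $(y_0,\ldots,y_j)$, Eve wins if and
only if she has a legal move $y_{j+1}$ that solves~\eqref{eq:two} with
$\mu_1=\mu^{j+2}_s$ and $\mu_2=\mu^{j+2}_{s'}$, for some $s,s'\in S_{j+2}$.
By Lemma~\ref{lem:elim}, such a solution $y_{j+1}$ exists if and only if
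$y_j=\mu^j_{(s,s')}(y)$. The play is regular by part~(a), so the same lemma
shows that this solution is legal. This proves $(\mathrm E_j)$.

If $3\le j\le m-2$, Adam's legal moves at level $j$ are precisely
$\lambda_{j,1}(y)$ and $\lambda_{j,2}(y)$. So $(\mathrm E_j)$ implies
$(\mathrm A_j)$.

Finally, $\mu^1_s=a_s\,y_0$ for numbers $a_s\in[1/2,2]$. By $(\mathrm E_1)$
we can take $A:=\{a_s\mid s\in S_1\}$.
\end{proof}

\subsection{The winning positions are distinct}\label{sec:distinct}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}(c)]
By the formulas in the proof of Lemma~\ref{lem:elim}, each $a_s$ is a
rational function of the admissible system that is defined on all of $\mcU$.
A nonzero rational function vanishes only on a null set. So it is enough to
find one admissible system for which the $a_s$ are pairwise distinct.

Take the forms $\alpha_{j,b}$, $\beta_{j,b}$ and $\nu_b$ equal to their
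models. We choose the remaining forms from the top level down. We do so in
such a way that $\mu^j_s=a^j_s\,y_{j-1}$, where for each $j$ the numbers
$a^j_s$ are pairwise distinct. This holds for $j=m$. If it holds for $j+2$,
put
\[
 \lambda_{j+2,1}:=2y_{j-1}-c\,y_{j+1},\qquad
 \lambda_{j+2,2}:=2y_j-c'\,y_{j+1},
\]
with $|c-2|<\eps$ and $|c'-2|<\eps$. Solving~\eqref{eq:two} gives
\[
 \mu^j_{(s,s')}=\frac{c'+a^{j+2}_{s'}}{c+a^{j+2}_{s}}\;y_{j-1}.
\]
Different pairs $(s,s')$ give different rational functions of $(c,c')$. For
almost every $(c,c')$ their values are therefore pairwise distinct. This
completes the induction.
\end{proof}

\section{Random Data and Proof of the Main Result}\label{sec:random}

In \S\ref{sec:markers} and \S\ref{sec:rules} we prove
Proposition~\ref{prop:select}. We identify forms with vectors by means of
the inner product of $H$. The orthogonal projection onto a subspace $V$ is
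denoted by $P_V$.

We fix three absolute constants. Let $\eps':=\eps/(10K^3)$. Choose
$R\ge2K$, and then $\delta\in(0,1)$, so that
\begin{equation}\label{eq:const}
 4K^3R^3\delta+22K^4/R\le\eps' .
\end{equation}
Put $\eta:=1/(30R)$. Let $\gamma>0$ be such that a standard Gaussian vector
in dimension at most $5$ falls, with probability at least $2\gamma$, in any
given open ball of radius $\min\{\eta,\delta\}$ whose center has norm at
most $5$.

\subsection{Selecting the markers}\label{sec:markers}

Let $F_i:=\{x\in H\mid x_0=\cdots=x_{i-1}=0\}$, with $F_i:=H$ for $i\le0$.
The procedure first accepts $m$ forms $g_m,g_{m-1},\ldots,g_1$, in this
order. The last of them is only auxiliary.

Suppose that $g_m,\ldots,g_{j+1}$ have been accepted, and put
$N_j:=\bigcap_{l>j}\ker g_l$. We maintain the property
\begin{equation}\label{eq:inv}
 N_j\cap F_{j+1}=\{0\},
\end{equation}
which is trivial for $j=m$. Since $\dim N_j\ge j+1$, it implies that
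$x_0,\ldots,x_j$ are coordinates on $N_j$. So $N_j\cap F_j$ is a line. Let
$v_j$ be its unit vector with $x_j(v_j)>0$. With the convention
$v_{m+1}:=0$, the space
\[
 U_j:=(N_j\cap F_{j-3})+\bbR v_{j+1}
\]
has dimension at most $5$. For $j\ge1$, we accept as $g_j$ the next form $g$
that satisfies
\begin{equation}\label{eq:accept1}
 \|P_{U_j}g-v_j\|<\eta .
\end{equation}
Each trial succeeds with conditional probability at least $\gamma$. We get
$g_j(v_j)>1-\eta>0$, which gives~\eqref{eq:inv} for $j-1$. At the end we
have vectors $v_0,\ldots,v_m$ with $g_l(v_i)=0$ for all $i<l$.

\begin{lem}\label{lem:orth}
We have $|\langle v_i,v_j\rangle|<\eta$ whenever $0<j-i\le3$, and
$|g_j(v_{j+1})|<2\eta$ for $1\le j<m$.
\end{lem}

\begin{proof}
If $0<j-i\le3$, then $v_i\in N_i\cap F_i\subseteq U_j$ and $g_j(v_i)=0$. So
\eqref{eq:accept1} gives the first bound. Since $v_{j+1}\in U_j$, it also
gives $|g_j(v_{j+1})|<|\langle v_j,v_{j+1}\rangle|+\eta<2\eta$.
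\end{proof}

Almost surely $g_j(v_{j+1})\ne0$ for $1\le j<m$. Define
\[
 w_0:=v_0,\qquad w_1:=Rv_1,\qquad w_j:=\pm R^jv_j\quad(2\le j\le m),
\]
choosing the signs successively so that $g_j(w_{j+1})/g_j(w_j)<0$. This
basis is triangular, and
\[
 \left|\frac{g_j(w_{j+1})}{g_j(w_j)}\right|
 <\frac{2\eta R}{1-\eta}<\frac1{10}.
\]
After changing the sign of those $g_j$ with $g_j(w_j)<0$, the forms
$g_2,\ldots,g_m$ are markers. This proves part~(a) of
Proposition~\ref{prop:select}.

\subsection{Selecting the rules}\label{sec:rules}

The basis is now fixed, and the procedure goes through the $6k+2$ model
forms. Let $\bar h$ be one of them, of level $j$, and write
\[
 t:=y_j-\bar h=\sum_{i\in J}t_iy_i,\qquad
 J:=\{i\ge0\mid j-3\le i\le j\}.
\]
Then $t_j=1$, $|t_i|\le2$ and $\|t\|_j<3K^3$.

Let $V$ be the span of the $v_i$ with $i\in J$. By Lemma~\ref{lem:orth}, the
Gram matrix of these vectors has all its eigenvalues above $0.9$. So there
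is a unique $z\in V$ with
\[
 \langle z,w_i\rangle=R^{j-3}t_i\qquad(i\in J).
\]
It satisfies $|\langle z,v_i\rangle|=R^{j-3-i}|t_i|\le2$, and hence
$\|z\|\le4/\sqrt{0.9}<5$. We accept the next form $f$ that satisfies
\begin{equation}\label{eq:accept2}
 \|P_Vf-z\|<\delta\qquad\text{and}\qquad
 |\langle f-P_Vf,\,v_i\rangle|\le j-i\quad\text{for } 0\le i\le j-4 .
\end{equation}

\begin{lem}\label{lem:rule}
Each trial succeeds with conditional probability at least $\gamma$. An
accepted form realizes at level $j$ a form $h$ with
$\|h-\bar h\|_{j-1}<\eps$.
\end{lem}

\begin{proof}
The two conditions in~\eqref{eq:accept2} are independent. The first has
probability at least $2\gamma$. The second concerns centered normal
variables of variance at most one, so it fails with probability at most
$\sum_{u\ge4}2e^{-u^2/2}<1/2$.

Let $f$ be accepted, and put $\hat f:=\sum_{i\le j}\hat f_iy_i$ with
$\hat f_i:=R^{3-j}f(w_i)$. For $i\in J$ we have
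$|\hat f_i-t_i|\le R^3\delta$. For $i=j-u$ with $u\ge4$ we have
$|f(v_i)|\le\|P_Vf\|+u\le6+u$, and so $|\hat f_i|\le R^{3-u}(6+u)$. Using
$R\ge2K$ and~\eqref{eq:const}, we obtain
\[
 \|\hat f-t\|_j
 \le4K^3R^3\delta+\frac{K^4}{R}\sum_{u\ge4}2^{4-u}(6+u)
 =4K^3R^3\delta+\frac{22K^4}{R}\le\eps' .
\]
In particular $|\hat f_j-1|\le\eps'$. Hence $f$ realizes
$h:=y_j-\hat f/\hat f_j$, and
\[
 \|h-\bar h\|_{j-1}\le\|\hat f/\hat f_j-t\|_j
 \le\frac{\eps'(1+\|t\|_j)}{1-\eps'}<\eps .\qedhere
\]
\end{proof}

The procedure has accepted $m+6k+2=8k+3$ forms, and the last $6k+2$ realize
an admissible system. It remains to see that this system avoids $Z$ almost
surely.

Condition on the outcome of \S\ref{sec:markers}. The forms accepted
afterwards are independent Gaussian vectors, each conditioned on a fixed
event of positive probability. Their joint law is thus absolutely
continuous. The map $f\mapsto h$ is the composition of the linear surjection
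$f\mapsto(f(w_0),\ldots,f(w_j))$ with the map
\[
 (c_0,\ldots,c_j)\longmapsto-(c_0,\ldots,c_{j-1})/c_j .
\]
Preimages of null sets under both maps are null. So the law of the
admissible system is absolutely continuous, and it gives probability zero to
$Z$. This finishes the proof of Proposition~\ref{prop:select}.\qed

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Homogenize $p_1,\ldots,p_q$ to linear functions on $\bbR^{n+1}$. Put
$d:=n-m$ and
\[
 H:=\ker p_1\cap\cdots\cap\ker p_d ,
\]
so that $H=\bbR^{n+1}$ if $d=0$. Almost surely $x_0,\ldots,x_m$ are
coordinates on $H$. Condition on $p_1,\ldots,p_d$, and give $H$ the induced
inner product. The restrictions of $p_{d+1},\ldots,p_q$ to $H$ are then
independent standard Gaussian forms. We feed them to the procedure of
Proposition~\ref{prop:select}.

Suppose that the procedure stops before they run out, and disregard an event
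of probability zero. We obtain a triangular basis, markers, and an
admissible system outside $Z$. The rules of its doubling game are expressed
by formulas $\Lambda_j$ with at most four atoms each, all of them sign
conditions on accepted forms. Changing the sign of a marker only reverses
inequalities. So the formula $\Psi_m$ of~\eqref{eq:Psi} is a Boolean formula
over $p$. Put
\[
 \Phi:=(p_1=0)\wedge\cdots\wedge(p_d=0)\wedge\Psi_m .
\]
Then $\size(\Phi)\le d+8(m-1)+2\le8n$.

The formula $\exists x_{m+1}\cdots\exists x_n\,\Phi$ says that $\Psi_m$
holds at the point of $H$ with coordinates $(1,x_1,\ldots,x_m)$. By
\S\ref{sec:tri}, it follows that $x_1\in W_k(p,\Phi)$ if and only if
\[
 \exists y_2\,\forall y_3\cdots\forall y_m\ \Psi_m(y)
\]
holds at the corresponding $(y_0,y_1)$. Consider the open interval of those
$x_1$ for which $y_1/y_0\in I$. On this interval
Theorem~\ref{thm:doubling}(a) provides the hypothesis of
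Proposition~\ref{prop:sim}. So there $x_1\in W_k(p,\Phi)$ if and only if Eve
wins the doubling game. By Theorem~\ref{thm:doubling}(b) and~(c), the set
$W_k(p,\Phi)$ meets this interval in exactly $2^{2^k}$ points. These are
isolated points of $W_k(p,\Phi)$.

We now estimate the probabilities. The procedure needs $T:=8k+3\le11k$
acceptances, and it has $L:=q-d\ge q-n\ge Ck$ forms at its disposal. It
fails with probability at most that of a binomial variable with parameters
$(L,\gamma)$ being smaller than $T$. If $C\ge22/\gamma$, then
$T\le\gamma L/2$. Chernoff's inequality bounds the failure probability by
\[
 e^{-\gamma L/8}\le e^{-(q-n)/C}.
\]
This proves~(i).

For~(ii), the first $T$ trials all succeed with probability at least
$\gamma^T$. On this event the role of every $p_i$ is determined in advance.
The formula $\Phi$ then depends only on which of the $2k$ markers had their
sign changed. One of these $4^k$ formulas therefore works with probability
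at least $4^{-k}\gamma^{11k}$. This is at least $e^{-Ck}$ once
$C\ge\ln4+11\ln(1/\gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose that a quantifier-free formula defines a subset of $\bbR$ with $M$
isolated points. Each of these points is a root of a nonconstant polynomial
in the formula, since otherwise all signs would be constant near it. The
degrees of the polynomials thus add up to at least $M$, and writing them
down takes at least $M$ steps.

For large $n$, take $k:=\lceil(\log_2n)^2\rceil$ and
$q:=n+\lceil Ck\rceil$, and let $\Phi$ be the formula of
Theorem~\ref{thm:main}(ii). The input size is $s=\Theta(n^2)$. With
probability at least $e^{-Ck}$ the cost is at least
$2^{2^k}\ge2^{n^{\log_2n}}$. For all large $n$ we have $e^{-Ck}>2^{-s^b}$
and $e^{-Ck}\,2^{2^k}>2^{s^a}$, which gives both claims.
\end{proof}

\end{document}
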